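\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\Sob}{\mathrm{Sob}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The sharp constant in Rumin's inequality]{The sharp constant in Rumin's inequality\\ for radial densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d\geq3$, Rumin's inequality for the Laplacian holds with the semi-classical constant whenever the density is radial. Equivalently, the first Riesz mean of the Birman--Schwinger operator of a radial potential never exceeds its phase space value. For $d\geq5$ the result extends to products of eigenvalues and to $(-\Delta)^s$ with $0<s\leq1$. We also show that the Sobolev constant is not the optimal constant in Rumin's inequality for any $d$ and $s$. For $d=1$, and for $d=2$ and $s\leq1/2$, this rules out both natural candidates. The non-radial problem in $d\geq3$ remains open.
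\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Sobolev's inequality has an extension from functions to operators. If $0<s<d/2$ and if $\gamma$ is an operator in $L_2(\R^d)$ with $0\leq\gamma\leq(-\Delta)^{-s}$, then its density $\rho(x)=\gamma(x,x)$ satisfies
\begin{equation}\label{eq:rumin}
\tr\gamma^{1/2}(-\Delta)^s\gamma^{1/2}\geq K_{s,d}\int_{\R^d}\rho^{d/(d-2s)}\,dx\,.
\end{equation}
In this form the inequality is due to Rumin \cite{Ru1,Ru2}, and a version for orthonormal functions goes back to Lieb \cite{Li3}. Frank \cite{Fr} showed that it yields a short proof of the Cwikel--Lieb--Rozenblum (CLR) bound \cite{Cw,Li1,Ro}. He also observed that it is conformally invariant and asked for the optimal constant, which is what we denote by $K_{s,d}$.

Two candidates appear in \cite{Fr}, each of them an upper bound for $K_{s,d}$. Operators of rank one, together with the sharp Sobolev inequality \cite{Li2}, give
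$$
K^{\Sob}_{s,d}=\left(\frac{\Gamma(d/2+s)}{\Gamma(d/2-s)}\,|\Sph^d|^{2s/d}\right)^{d/(d-2s)},
$$
and the semi-classical limit gives
$$
K^{\scl}_{s,d}=\left(\frac{d-2s}{d}\,L_d^{-2s/d}\right)^{d/(d-2s)},
\qquad L_d=(2\pi)^{-d}\,|\{\xi\in\R^d:\ |\xi|<1\}|\,.
$$
In the other direction, Rumin's argument shows that $K_{s,d}\geq\frac{d-2s}{d+2s}K^\scl_{s,d}$. For the Laplacian in three dimensions this leaves a gap of a factor of five.

Our main result closes this gap for radial densities. We prove that for $s=1$ and every $d\geq3$, inequality \eqref{eq:rumin} holds with the constant $K^\scl_{1,d}$ as soon as $\rho$ is radial. The operator $\gamma$ may have any rank and need not commute with rotations. The dual statement is that
\begin{equation}\label{eq:bs}
\tr\left(V^{1/2}(-\Delta)^{-1}V^{1/2}-\mu\right)_+\leq\iint_{\R^d\times\R^d}\left(\frac{V(x)}{|\xi|^2}-\mu\right)_+\frac{dx\,d\xi}{(2\pi)^d}
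\end{equation}
for all radial $V\geq0$ and all $\mu>0$. This is the content of Section \ref{sec:main}.

Inequality \eqref{eq:bs} is the conformally invariant counterpart of the Lieb--Thirring conjecture \cite{LiTh} for sums of eigenvalues. For Schr\"odinger operators the semi-classical constant is known to be optimal for Riesz means of order at least $3/2$ \cite{LiTh,AiLi,LaWe}. At order one it fails on the line, where the sharp constant was recently found by Read and Schulz \cite{ReSc}, and it is conjectured to hold for $d\geq3$. As far as we know, \eqref{eq:bs} has not been established for all radial potentials in any dimension. It cannot be obtained by integrating a CLR bound, such as those of \cite{Li1,HuKuRiVu} or the radial ones of Glaser, Grosse and Martin \cite{GlGrMa}, because the CLR constant exceeds the semi-classical one even for radial potentials.

In Section \ref{sec:gen} we prove, for $d\geq5$, a stronger inequality for products of eigenvalues. It covers the fractional Laplacians with $0<s\leq1$ and is false for $d=3,4$. In Section \ref{sec:concl} we return to general densities and show that
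$$
K_{s,d}<K^\Sob_{s,d}\qquad\text{for all } d\geq1 \text{ and } 0<s<d/2\,.
$$
It follows that for $d=1$, and for $d=2$ and $s\leq1/2$, the optimal constant is strictly smaller than both candidates. These results fall short of a complete answer to Frank's question. In particular, we do not prove \eqref{eq:bs} for non-radial $V$.

Our proof starts, as in \cite{GlGrMa}, from logarithmic coordinates, in which the left side of \eqref{eq:bs} becomes a sum over angular momenta. The main step is to bound this sum by the corresponding integral with no loss in the constant. This is possible because the summand, suitably normalized, is a convex function of the angular momentum. We obtain the convexity by averaging over Galilean boosts. Hundertmark, Lieb and Thomas \cite{HuLiTh} used such averages to prove a monotonicity property of the same kernel. The idea that an elliptic equation in the boost variable yields convexity is taken from Frank and Ivanisvili \cite[Section 3]{FrIv}, who apply it to point interactions in the plane. In three dimensions a second ingredient is needed, since there the argument calls for the one-dimensional Lieb--Thirring inequality of order one with the semi-classical constant. That inequality is false, but we show that it becomes true after an integration over the coupling constant (Lemma \ref{average}).

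The mechanism is easiest to see for $d=4$, and we close this introduction with that case. Let $W(t)=e^{2t}V(e^t)$, let $P=-i\,d/dt$ and put
$$
\phi(\nu)=\nu\,\tr\left(W^{1/2}(P^2+\nu^2)^{-1}W^{1/2}-1\right)_+ .
$$
The spherical harmonics of degree $n-1$ on $\Sph^3$ have multiplicity $n^2$ and correspond to $\nu=n$. For $\mu=1$ the left side of \eqref{eq:bs} therefore equals
$$
\sum_{n\geq1}n\,\phi(n)=\sum_{j,k\geq0}\phi\left((j+\tfrac12)+(k+\tfrac12)\right).
$$
This is a midpoint sum. Granting that $\phi$ is convex, it is at most
$$
\int_0^\infty\!\!\int_0^\infty\phi(y_1+y_2)\,dy_1dy_2=\int_0^\infty\nu\,\phi(\nu)\,d\nu=\frac13\int_1^\infty\tr\left(P^2-\mu^{-1}W\right)_-^{3/2}d\mu\,.
$$
By the sharp Lieb--Thirring inequality of order $3/2$ on the line, the last expression is bounded by $\frac1{16}\int_\R W^2dt=\frac1{32\pi^2}\int_{\R^4}V^2dx$. This is the right side of \eqref{eq:bs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

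\section{The semi-classical bound}\label{sec:main}

We write $p=d/2s$ and $p'=p/(p-1)$. For $0\leq V\in L_p(\R^d)$ the Birman--Schwinger operator
$$
B_s(V)=V^{1/2}(-\Delta)^{-s}V^{1/2}
$$
is compact and has the same non-zero eigenvalues as $(-\Delta)^{-s/2}V(-\Delta)^{-s/2}$. By Sobolev's inequality these eigenvalues depend continuously on $V\in L_p(\R^d)$. For a compact operator $B\geq0$ we denote by $\mu_1(B)\geq\mu_2(B)\geq\ldots$ its eigenvalues and by $n(\mu,B)$ the number of those exceeding $\mu$. Our main result is

\begin{theorem}\label{main}
Let $d\geq3$ and let $0\leq V\in L_{d/2}(\R^d)$ be radial. Then for all $\mu>0$
\begin{equation}\label{eq:main}
\tr\left(B_1(V)-\mu\right)_+\leq\frac{2L_d}{d-2}\ \mu^{1-d/2}\int_{\R^d}V^{d/2}\,dx\,.
\end{equation}
The constant is optimal.
\end{theorem}

The right side of \eqref{eq:main} equals the phase space integral in \eqref{eq:bs}. We postpone the proof and first translate the theorem into a bound on densities. An operator $0\leq\gamma\leq(-\Delta)^{-s}$ for which the left side of \eqref{eq:rumin} is finite has the form $\gamma=\sum_j\lambda_j|u_j\rangle\langle u_j|$, where $0\leq\lambda_j\leq1$ and the functions $(-\Delta)^{s/2}u_j$ are orthonormal. The left side of \eqref{eq:rumin} is then $\sum_j\lambda_j$, and $\rho=\sum_j\lambda_j|u_j|^2$. We denote by $\bar\rho(x)$ the average of $\rho$ over the sphere of radius $|x|$ about the origin.

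\begin{corollary}[Rumin's inequality with the semi-classical constant]\label{rumin}
Let $d\geq3$ and $0\leq\gamma\leq(-\Delta)^{-1}$. Then
$$
\tr\gamma^{1/2}(-\Delta)\gamma^{1/2}\geq K^\scl_{1,d}\int_{\R^d}\bar\rho^{\,d/(d-2)}\,dx\,.
$$
Moreover, $K^\scl_{1,d}$ is the optimal constant in \eqref{eq:rumin} with $s=1$ among operators with radial density.
\end{corollary}

For example, $K^\scl_{1,3}=4\pi^4/3$ and $K^\scl_{1,4}=8\pi^2$.

\begin{proof}[Proof of Corollary \ref{rumin}]
Let $D=L_d/(p-1)$ be the constant in \eqref{eq:main}. For radial $V$, the variational principle for sums of eigenvalues and Theorem \ref{main} give
$$
\int V\bar\rho\,dx-\sum_j\lambda_j=\int V\rho\,dx-\sum_j\lambda_j\leq\tr(B_1(V)-1)_+\leq D\int V^p\,dx\,.
$$
By \eqref{eq:rumin} we may choose $V=(\bar\rho/pD)^{1/(p-1)}$. This yields the inequality with the constant $(p')^{-1}(pD)^{1-p'}=(p')^{-p'}L_d^{1-p'}=K^\scl_{1,d}$.

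Conversely, for radial $V$ equality in the variational principle is attained by an operator $\gamma$ that commutes with rotations. A larger constant for radial densities would thus, by Young's inequality, give \eqref{eq:main} with a smaller constant. (This is the duality of \cite{Fr}, restricted to radial functions.)
\end{proof}

The proof of Theorem \ref{main} rests on two one-dimensional facts. For $0\leq W\in C_c^\infty(\R)$ and $\nu>0$ we consider the compact operator
$$
A_\nu=W^{1/2}(P^2+\nu^2)^{-1}W^{1/2}\qquad\text{in } L_2(\R)\,.
$$
By the Birman--Schwinger principle, $n(\mu,A_\nu)$ is the number of eigenvalues of $P^2-\mu^{-1}W$ below $-\nu^2$.

\begin{lemma}[Convexity]\label{convex}
The function $\phi(\nu)=\nu\tr(A_\nu-1)_+$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
The operator-valued function
$$
C(\zeta)=W^{1/2}(\zeta+iP)^{-1}W^{1/2}-\zeta
$$
is holomorphic for $\re\zeta>0$. For $\zeta=\nu+iy$ its self-adjoint part is
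$$
\nu\left(W^{1/2}\big((P+y)^2+\nu^2\big)^{-1}W^{1/2}-1\right)=\nu\,e^{-iyt}(A_\nu-1)\,e^{iyt}\,.
$$
Hence, if $\Pi$ is an orthogonal projection of finite rank, the holomorphic function $\exp(\tr\Pi C(\zeta))$ has modulus at most $\exp(\phi(\re\zeta))$. In particular, it is bounded in each strip $0<a\leq\re\zeta\leq b$. For $\nu=(1-\theta)a+\theta b$ with $0<\theta<1$, the three lines theorem gives
$$
\nu\tr\Pi(A_\nu-1)\leq(1-\theta)\phi(a)+\theta\phi(b)\,.
$$
It remains to take the supremum over $\Pi$.
\end{proof}

\begin{lemma}[Averaging over the coupling constant]\label{average}
For every integer $d\geq3$,
$$
\frac2{(d-2)!}\int_0^\infty\nu^{d-2}\tr(A_\nu-1)_+\,d\nu\leq\frac{2L_d}{d-2}\,|\Sph^{d-1}|\int_\R W^{d/2}\,dt\,.
$$
\end{lemma}

For $d\geq4$ this is an immediate consequence of known results. For $d=3$ we shall derive it from the next lemma, in which energy and coupling constant vary simultaneously. The underlying spectral problem is that of the Camassa--Holm equation, for which trace formulas and eigenvalue bounds of this kind are known; see \cite{EcKo}. We include a short proof along the lines of Zakharov and Faddeev \cite{ZaFa}.

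\begin{lemma}\label{pencil}
For all $M,\tau>0$,
\begin{equation}\label{eq:pencil}
\int_0^1 n\Big(\frac{\tau}{1-\kappa^2},A_{M\kappa}\Big)\frac{4\kappa^2\,d\kappa}{(1-\kappa^2)^2}\leq\frac1M\int_\R\left(\sqrt{M^2+\tau^{-1}W}-M\right)^2dt\,.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $W(t)$ by $\tau^{-1}M^{-2}W(t/M)$, we may assume that $M=\tau=1$. Consider the equation
\begin{equation}\label{eq:ch}
-u''+\kappa^2u=(1-\kappa^2)Wu\,,\quad\text{that is,}\quad -u''-Wu=-\kappa^2(1+W)u\,.
\end{equation}
Let $u_\kappa$ be the solution that equals $e^{\kappa t}$ near $-\infty$, and write $u_\kappa=a(\kappa)e^{\kappa t}+b(\kappa)e^{-\kappa t}$ near $+\infty$. Integrating the derivative of $e^{-\kappa t}(u_\kappa'+\kappa u_\kappa)$, we find
$$
a(\kappa)=1-\frac{1-\kappa^2}{2\kappa}\int_\R e^{-\kappa t}Wu_\kappa\,dt\,.
$$
Since $u_1=e^t$, it follows that
\begin{equation}\label{eq:aone}
a(1)=1\,,\qquad a'(1)=\int_\R W\,dt\,.
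\end{equation}

The Liouville transformation
$$
y=t+\int_{-\infty}^t\big(\sqrt{1+W}-1\big)\,dt'\,,\qquad v=(1+W)^{1/4}u\,,
$$
turns \eqref{eq:ch} into $-v''+Qv=-\kappa^2v$ with a real potential $Q\in C_c^\infty(\R)$ that does not depend on $\kappa$. Let $-\kappa_1^2,\ldots,-\kappa_J^2$, with $\kappa_j>0$, be the negative eigenvalues of $P^2+Q$. The number of $\kappa_j$ exceeding $\kappa$ equals the number of negative eigenvalues of $P^2+\kappa^2-(1-\kappa^2)W$. For $0<\kappa<1$ this number is $n((1-\kappa^2)^{-1},A_\kappa)$, and it vanishes for $\kappa$ close to one. Thus $\kappa_j<1$, and the left side of \eqref{eq:pencil} equals
\begin{equation}\label{eq:sum}
\sum_j\int_0^{\kappa_j}\frac{4\kappa^2\,d\kappa}{(1-\kappa^2)^2}=\sum_j\left(\frac{2\kappa_j}{1-\kappa_j^2}-\log\frac{1+\kappa_j}{1-\kappa_j}\right).
\end{equation}

Put $\sigma=\int_\R(\sqrt{1+W}-1)\,dt$. Since $y=t+\sigma$ near $+\infty$, the function $a_Q(\kappa)=e^{-\sigma\kappa}a(\kappa)$ is the reciprocal transmission coefficient of $P^2+Q$. We use its standard properties \cite{DeTr}. The function $\kappa a_Q(\kappa)$ is entire. The zeros of $a_Q$ in $\re\kappa>0$ are simple and are exactly the $\kappa_j$. One has $|a_Q|\geq1$ on the imaginary axis, and $a_Q\to1$ as $|\kappa|\to\infty$ in $\re\kappa\geq0$. By the maximum principle, applied to $a_Q^{-1}\prod_j\frac{\kappa-\kappa_j}{\kappa+\kappa_j}$, the harmonic function
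$$
H(\kappa)=\log|a(\kappa)|-\sigma\re\kappa-\sum_j\log\left|\frac{\kappa-\kappa_j}{\kappa+\kappa_j}\right|
$$
is non-negative in $\re\kappa>0$. Harnack's inequality in the half-plane gives $|\nabla H(1)|\leq H(1)$. In particular $H(1)+H'(1)\geq0$, where the derivative is taken along the real axis. By \eqref{eq:aone},
$$
H(1)=-\sigma+\sum_j\log\frac{1+\kappa_j}{1-\kappa_j}\,,\qquad H'(1)=\int_\R W\,dt-\sigma-\sum_j\frac{2\kappa_j}{1-\kappa_j^2}\,.
$$
Hence \eqref{eq:sum} is at most $\int W\,dt-2\sigma=\int(\sqrt{1+W}-1)^2\,dt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
In both cases below we use $\tr(A_\nu-1)_+=\int_1^\infty n(\mu,A_\nu)\,d\mu$.

First let $d\geq4$. The sharp one-dimensional Lieb--Thirring inequality \cite{LiTh,AiLi} states that
$$
\tr(P^2-W)_-^\beta\leq\frac{\Gamma(\beta+1)}{2\sqrt\pi\,\Gamma(\beta+3/2)}\int_\R W^{\beta+1/2}\,dt\qquad\text{for }\beta\geq3/2\,.
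$$
We take $\beta=(d-1)/2$. By the duplication formula,
$$
\frac2{(d-1)!}\,\frac{\Gamma((d+1)/2)}{2\sqrt\pi\,\Gamma(d/2+1)}=\frac{2^{1-d}}{\Gamma(d/2)\,\Gamma(d/2+1)}=L_d\,|\Sph^{d-1}|\,,
$$
and therefore
\begin{equation}\label{eq:lt}
\begin{split}
\frac2{(d-2)!}\int_0^\infty\nu^{d-2}n(\mu,A_\nu)\,d\nu&=\frac2{(d-1)!}\tr\left(P^2-\mu^{-1}W\right)_-^{(d-1)/2}\\
&\leq L_d\,|\Sph^{d-1}|\,\mu^{-d/2}\int_\R W^{d/2}\,dt\,.
\end{split}
\end{equation}
Integration over $\mu>1$ gives the assertion.

Now let $d=3$ and put $R(\mu)=\int_0^\infty\nu\,n(\mu,A_\nu)\,d\nu$. Since $L_3|\Sph^2|=2/(3\pi)$, we have to show that
\begin{equation}\label{eq:three}
\int_1^\infty R(\mu)\,d\mu\leq\frac2{3\pi}\int_\R W^{3/2}\,dt\,.
\end{equation}
We multiply \eqref{eq:pencil} by $M$ and integrate over $M>0$. On the right side we use $\int_0^\infty(\sqrt{M^2+w}-M)^2\,dM=\frac23w^{3/2}$. The result is
$$
\int_0^1R\Big(\frac\tau{1-\kappa^2}\Big)\frac{4\,d\kappa}{(1-\kappa^2)^2}\leq\frac23\,\tau^{-3/2}\int_\R W^{3/2}\,dt\,.
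$$
In the variable $\mu=\tau/(1-\kappa^2)$ this reads
$$
\int_\tau^\infty R(\mu)\sqrt{\frac\mu{\mu-\tau}}\,d\mu\leq\frac1{3\sqrt\tau}\int_\R W^{3/2}\,dt\,.
$$
Finally, we multiply by $(\pi\tau\sqrt{\tau-1})^{-1}$ and integrate over $\tau>1$. Since
$$
\int_1^\mu\frac{d\tau}{\tau\sqrt{(\tau-1)(\mu-\tau)}}=\frac\pi{\sqrt\mu}\qquad\text{and}\qquad\int_1^\infty\frac{d\tau}{\tau^{3/2}\sqrt{\tau-1}}=2\,,
$$
we arrive at \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may assume that $\mu=1$. By the continuity of the eigenvalues and Fatou's lemma we may also assume that $V\in C_c^\infty(\R^d\setminus\{0\})$. Regarding $V$ as a function of the radius, we put $W(t)=e^{2t}V(e^t)$, so that
\begin{equation}\label{eq:vol}
\int_{\R^d}V^{d/2}\,dx=|\Sph^{d-1}|\int_\R W^{d/2}\,dt\,.
\end{equation}
Let $u(x)=|x|^{-(d-2)/2}w(\log|x|)\,Y(x/|x|)$, where $Y$ is a normalized spherical harmonic of degree $\ell$. Then, with $\nu_\ell=\ell+(d-2)/2$,
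$$
\int_{\R^d}|\nabla u|^2dx=\int_\R\left(|w'|^2+\nu_\ell^2|w|^2\right)dt\,,\qquad\int_{\R^d}V|u|^2dx=\int_\R W|w|^2dt\,.
$$
Thus the non-zero eigenvalues of $B_1(V)$ are those of the operators $A_{\nu_\ell}$, each repeated
$$
m_\ell=\frac{2\nu_\ell}{d-2}\binom{\ell+d-3}{d-3}
$$
times. The binomial coefficient counts the $k\in\N_0^{d-2}$ with $k_1+\ldots+k_{d-2}=\ell$, and for each such $k$ we have $\nu_\ell=\sum_i(k_i+\frac12)$. Consequently,
$$
\tr(B_1(V)-1)_+=\sum_{\ell\geq0}\frac{m_\ell}{\nu_\ell}\,\phi(\nu_\ell)=\frac2{d-2}\sum_{k\in\N_0^{d-2}}\phi\Big(\sum_i(k_i+\tfrac12)\Big)\,.
$$
By Lemma \ref{convex} the function $y\mapsto\phi(\sum_iy_i)$ is convex. Its value at the center of the cube $k+(0,1)^{d-2}$ is therefore at most its integral over that cube. Summing over $k$, we obtain
\begin{align*}
\tr(B_1(V)-1)_+&\leq\frac2{d-2}\int_{(0,\infty)^{d-2}}\phi\Big(\sum_iy_i\Big)\,dy\\
&=\frac2{(d-2)!}\int_0^\infty\nu^{d-2}\tr(A_\nu-1)_+\,d\nu\,.
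\end{align*}
Lemma \ref{average} and \eqref{eq:vol} now give \eqref{eq:main}.

The constant cannot be lowered because of the Weyl asymptotics $\mu^{d/2}n(\mu,B_1(V))\to L_d\int V^{d/2}dx$ as $\mu\to0$; see \cite{FrLaWe}. They imply that, for $V\not\equiv0$, the quotient of the two sides of \eqref{eq:main} tends to one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generalizations}\label{sec:gen}

\subsection{Products of eigenvalues and fractional Laplacians}

From dimension five on, sums of eigenvalues can be replaced by products. This is a stronger statement, and it passes from the Laplacian to its fractional powers. We write $\log_+t=\max\{\log t,0\}$.

\begin{theorem}\label{log}
Let $d\geq5$ and $0<s\leq1$, let $p=d/2s$ and let $0\leq V\in L_p(\R^d)$ be radial. Then for all $\mu>0$
\begin{equation}\label{eq:log}
\tr\log_+\left(\mu^{-1}B_s(V)\right)\leq\frac{L_d}p\,\mu^{-p}\int_{\R^d}V^p\,dx\,.
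\end{equation}
Moreover, every operator $0\leq\gamma\leq(-\Delta)^{-s}$ satisfies
\begin{equation}\label{eq:frac}
\tr\gamma^{1/2}(-\Delta)^s\gamma^{1/2}\geq K^\scl_{s,d}\int_{\R^d}\bar\rho^{\,d/(d-2s)}\,dx\,.
\end{equation}
\end{theorem}

The restriction on the dimension in \eqref{eq:log} is necessary. Indeed, let $s=1$ and $V=d(d-2)(1+|x|^2)^{-2}$. Then $\mu_1(B_1(V))=1$, while $L_d\int V^{d/2}dx$ equals $\sqrt3/8$ for $d=3$ and $1/3$ for $d=4$. Both numbers are less than $1/e$, so \eqref{eq:log} fails at $\mu=e^{-2/d}$.

The midpoint rule is replaced by the following elementary bound, in which $m_\ell$ and $\nu_\ell$ are as in the proof of Theorem \ref{main}.

\begin{lemma}\label{lattice}
If $d\geq5$, then $S_d(x):=\sum_\ell m_\ell(x-\nu_\ell)_+\leq2x_+^d/d!$ for all $x\in\R$.
\end{lemma}

\begin{proof}
For $d=5$ we have $\nu_\ell=\ell+\frac32$ and $m_\ell=\frac13\nu_\ell(\nu_\ell^2-\frac14)$. Induction on the integer $n\geq1$ shows that
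$$
\sum_{\nu_\ell<n}m_\ell=\frac{n^2(n^2-1)}{12}\,,\qquad\sum_{\nu_\ell<n}m_\ell\nu_\ell=\frac{n(n^2-1)(n^2-\frac14)}{15}\,.
$$
Thus, for $|x-n|\leq\frac12$ and $c=n^2(n^2-1)$,
$$
60\,S_5(x)=5cx-4n(n^2-1)(n^2-\tfrac14)\,.
$$
We have $5cx\leq x^5+4c^{5/4}$, so it suffices to check that $c^{5/4}\leq n(n^2-1)(n^2-\frac14)$. After taking fourth powers this follows from $n^6(n^2-1)\leq(n^2-\frac14)^4$, which is the inequality between the geometric and the arithmetic mean. Since $S_5$ vanishes for $x\leq\frac32$, the case $d=5$ is proved.

The generating function of the multiplicities is $\sum_\ell m_\ell z^\ell=(1+z)(1-z)^{1-d}$. It follows that $S_{d+1}(x)=\sum_{k\geq0}S_d(x-k-\frac12)$. If the lemma holds in dimension $d$, then by convexity
\[
S_{d+1}(x)\leq\frac2{d!}\sum_{k\geq0}(x-k-\tfrac12)_+^d\leq\frac2{d!}\int_0^\infty(x-y)_+^d\,dy=\frac{2x_+^{d+1}}{(d+1)!}\,.\qedhere
\]
\end{proof}

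\begin{proof}[Proof of Theorem \ref{log}]
We shall use that, for compact $B\geq0$,
\begin{equation}\label{eq:prod}
\tr\log_+B=\sup_{n\geq0}\,\log\prod_{j=1}^n\mu_j(B)\,.
\end{equation}
We begin with $s=1$. As before we may take $\mu=1$ and $0\not\equiv V\in C_c^\infty(\R^d\setminus\{0\})$, and we define $W$ and $A_\nu$ in the same way. The function $T(\zeta)=W^{1/2}(\zeta+iP)^{-1}$ is holomorphic in $\re\zeta>0$ and bounded in $\re\zeta\geq a$ for each $a>0$. Moreover, $T(\zeta)T(\zeta)^*$ is unitarily equivalent to $A_{\re\zeta}$. Hence its $n$-th exterior power satisfies
$$
\|\wedge^nT(\zeta)\|^2=\prod_{j=1}^n\mu_j(A_{\re\zeta})\,.
$$
By the three lines theorem and \eqref{eq:prod}, the function $\psi(\nu)=\tr\log_+A_\nu$ is convex. It vanishes for large $\nu$, so $\psi(\nu)=\int(x-\nu)_+\,d\omega(x)$ with a positive measure $\omega$ on $(0,\infty)$. Lemma \ref{lattice} gives
$$
\tr\log_+B_1(V)=\int S_d\,d\omega\leq\frac2{d!}\int x^d\,d\omega(x)=\frac2{(d-2)!}\int_0^\infty\nu^{d-2}\psi(\nu)\,d\nu\,.
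$$
We insert $\psi(\nu)=\int_1^\infty n(\mu,A_\nu)\,d\mu/\mu$ and apply \eqref{eq:lt} and \eqref{eq:vol}. This proves \eqref{eq:log} for $s=1$.

For $s<1$ we may assume that $V$ is bounded. We use the inequality $\|X^sY^s\|\leq\|XY\|^s$, valid for bounded operators $X,Y\geq0$; see \cite{Ar}. Applying it to the exterior powers of $X=V^{1/2s}$ and $Y=(-\Delta+\epsilon)^{-1/2}$ and letting $\epsilon\downarrow0$, we obtain
$$
\prod_{j=1}^n\mu_j(B_s(V))\leq\prod_{j=1}^n\mu_j\big(B_1(V^{1/s})\big)^s\,.
$$
By \eqref{eq:prod}, the left side of \eqref{eq:log} is at most $s\tr\log_+(\mu^{-1/s}B_1(V^{1/s}))$, and \eqref{eq:log} follows from the case $s=1$.

Finally, $(t-\mu)_+=\mu\log_+(t/\mu)+\int_\mu^\infty\log_+(t/\tau)\,d\tau$. Thus \eqref{eq:log} implies
$$
\tr(B_s(V)-\mu)_+\leq\frac{L_d}{p-1}\,\mu^{1-p}\int_{\R^d}V^p\,dx\,,
$$
and the proof of Corollary \ref{rumin} turns this into \eqref{eq:frac}.
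\end{proof}

\subsection{The conformal Laplacian on the sphere}

Our bounds have a geometric formulation. Let $g$ be a smooth metric on $\Sph^d$ that is conformal to the round one and invariant under the rotations about an axis. Let $0<E_1\leq E_2\leq\ldots$ be the eigenvalues of the conformal Laplacian $-\Delta_g+\frac{d-2}{4(d-1)}R_g$, where $R_g$ is the scalar curvature. Weyl's law says that $E_N$ is asymptotic to
$$
E_N^\scl=\left(\frac N{L_d\vol(g)}\right)^{2/d}.
$$

\begin{corollary}
For every $N\geq1$,
$$
\frac1N\sum_{j=1}^N\frac1{E_j}\leq\frac d{d-2}\,\frac1{E^\scl_N}\quad\text{if } d\geq3\,,\qquad\Big(\prod_{j=1}^NE_j\Big)^{1/N}\geq e^{-2/d}E^\scl_N\quad\text{if } d\geq5\,.
$$
For each $g$, both inequalities are asymptotically equalities as $N\to\infty$.
\end{corollary}

\begin{proof}
After stereographic projection, $g=V(x)\,dx^2$ with radial $V$. Then $\vol(g)=\int V^{d/2}dx$ and, by conformal covariance, $1/E_j=\mu_j(B_1(V))$. For every $\mu>0$,
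$$
\sum_{j=1}^N\mu_j\leq N\mu+\tr(B_1(V)-\mu)_+\,,\qquad\sum_{j=1}^N\log\frac{\mu_j}\mu\leq\tr\log_+\left(\mu^{-1}B_1(V)\right).
$$
We apply Theorems \ref{main} and \ref{log} with $\mu=1/E_N^\scl$. The last assertion follows from Weyl's law.
\end{proof}

These bounds on partial sums complement those of Morpurgo \cite{Mo}, which concern the convergent sums $\sum_jE_j^{-q}$ with $q>d/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{sec:concl}

We now drop the symmetry assumption and discuss the optimal constant $K_{s,d}$ in \eqref{eq:rumin} for arbitrary $d\geq1$ and $0<s<d/2$.

\subsection{The Sobolev constant}

One might expect conformal invariance to single out the Sobolev optimizers, at least when $K^\Sob_{s,d}$ is the smaller of the two candidates. This never happens.

\begin{theorem}\label{sob}
For all $d\geq1$ and $0<s<d/2$ one has $K_{s,d}<K^\Sob_{s,d}$.
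\end{theorem}

We show that two distant Sobolev optimizers do better than one. This strategy was used by Frank, Gontier and Lewin \cite{FrGoLe} for the Lieb--Thirring inequality.

\begin{proof}
We abbreviate $K=K^\Sob_{s,d}$ and $\lambda=d-2s$, so that $\lambda p'=d$. Let $U$ be the positive multiple of $(1+|x|^2)^{-\lambda/2}$ with $\|(-\Delta)^{s/2}U\|=1$. By \cite{Li2},
$$
\int U^{2p'}dx=K^{-1}\,,\qquad(-\Delta)^sU=KU^{2p'-1}\,.
$$
Below, $e$ is a unit vector and $R$ is large.

\emph{The case $p\geq2$.} Let $u_1=U$ and $u_2=U(\cdot-Re)$, and put
$$
\epsilon=\langle(-\Delta)^{s/2}u_1,(-\Delta)^{s/2}u_2\rangle=K\int u_1^{2p'-1}u_2\,dx=K\int u_2^{2p'-1}u_1\,dx\,.
$$
Since $U\leq C|x|^{-\lambda}$ and since $|x|^{-\lambda}*U^{2p'-1}$ is a multiple of $U$, we have $0<\epsilon\leq CR^{-\lambda}$. The two functions $(u_1\pm u_2)/\sqrt{2(1\pm\epsilon)}$ define an admissible $\gamma$ for which the left side of \eqref{eq:rumin} equals $2$. With $\rho_0=u_1^2+u_2^2$, its density is
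$$
\rho=\frac{\rho_0-2\epsilon u_1u_2}{1-\epsilon^2}\geq\rho_0-2\epsilon u_1u_2\geq0\,.
$$
We use the convexity of $t^{p'}$ and the bound $\rho_0^{p'-1}\leq u_1^{2p'-2}+u_2^{2p'-2}$, which holds because $p'\leq2$. This gives
$$
\int\rho^{p'}dx\geq\frac2K+\int\left(\rho_0^{p'}-u_1^{2p'}-u_2^{2p'}\right)dx-\frac{4p'\epsilon^2}K\,.
$$
The integrand on the right side is non-negative. On the ball of radius $R/4$ about $Re/2$, both $u_1$ and $u_2$ are comparable to $R^{-\lambda}$, so the integral is at least $cR^{-d}$. If $p>2$, then $2\lambda>d$ and this term dominates $\epsilon^2$. If $p=2$, then $2\lambda=d$ and the integrand equals $2u_1^2u_2^2$. The ball $|x|<R/2$ then contributes at least $cR^{-d}\log R$, which again dominates $\epsilon^2$. In either case $K\int\rho^{p'}dx>2$ for large $R$.

\emph{The case $p<2$.} Suppose that \eqref{eq:rumin} holds with the constant $K$. Applying it to operators of rank two and using H\"older's inequality, we find that
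\begin{equation}\label{eq:two}
\mu_1(B_s(V))+\mu_2(B_s(V))\leq2\qquad\text{whenever}\quad\int V^pdx\leq2K^{p-1}\,.
\end{equation}
Let $V_0=KU^{2p'-2}$ and $\varphi=V_0^{1/2}U$. Then $\int V_0^p\,dx=K^{p-1}$, $\|\varphi\|=1$ and $B_s(V_0)\varphi=\varphi$. Since $U$ is not constant, there is a real, bounded, compactly supported function $\eta$ with
$$
\|\eta\|=1\,,\qquad\langle\eta,\varphi\rangle=0\,,\qquad\int V_0^{1/2}\eta\,dx>0\,.
$$
Let $\chi$ be the characteristic function of $\{|x|<R\}$ and write $\tilde h(x)=h(3Re-x)$. We put
$$
V=\chi V_0+\tilde\chi\tilde V_0\,,\qquad B=B_s(V)\,,\qquad f=\chi\varphi\,.
$$
This $V$ is admissible in \eqref{eq:two}. Since $B_s(V_0)\geq|\varphi\rangle\langle\varphi|$ and $\varphi^2=O(|x|^{-2d})$,
$$
\langle f,Bf\rangle=\langle f,B_s(V_0)f\rangle\geq\langle\varphi,f\rangle^2\geq1-CR^{-d}\,.
$$
The kernel of $(-\Delta)^{-s}$ is $c_{s,d}|x-y|^{-\lambda}$ with $c_{s,d}>0$, and so
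$$
b:=\langle f,B\tilde\eta\rangle=c_{s,d}\iint\frac{(\chi V_0U)(x)\,(V_0^{1/2}\eta)(y)}{|3Re-x-y|^\lambda}\,dx\,dy\,.
$$
By dominated convergence, $R^\lambda b$ has a positive limit. For large $R$ the functions $f+b\tilde\eta$ and $\tilde f+b\eta$ are orthogonal, and their squared norms are at most $1+b^2$. Using them as trial functions and recalling that $B\geq0$, we obtain
$$
\mu_1(B)+\mu_2(B)\geq2\,\frac{1+2b^2-CR^{-d}}{1+b^2}\,.
$$
Since $2\lambda<d$, the right side exceeds $2$ for large $R$. This contradicts \eqref{eq:two}.
\end{proof}

\subsection{Dimensions one and two}

In low dimensions Theorem \ref{sob} disposes of the semi-classical candidate as well.

\begin{corollary}
Let $d=1$ and $0<s<1/2$, or let $d=2$ and $0<s\leq1/2$. Then $K_{s,d}<\min\{K^\Sob_{s,d},K^\scl_{s,d}\}$.
\end{corollary}

\begin{proof}
It suffices to verify that $K^\Sob_{s,d}\leq K^\scl_{s,d}$, which was observed numerically in \cite{Fr}. Since $L_d|\Sph^d|=2/d!$,
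$$
\frac1{p'}\log\frac{K^\scl_{s,d}}{K^\Sob_{s,d}}=\log\frac2d+\frac{2s}d\log\frac{d!}2+\log\frac{\Gamma(d/2+1-s)}{\Gamma(d/2+s)}\,.
$$
For $d=1,2$ the right side vanishes at $s=0$ and at $s=1/2$. It is concave in between, because $(\log\Gamma)''$ is decreasing.
\end{proof}

\subsection{The non-radial problem}

For the Laplacian in $d\geq3$, Corollary \ref{rumin} suggests that $K_{1,d}=K^\scl_{1,d}$. We have not been able to prove this. By conformal invariance, the density of a counterexample could not be a conformal image of a radial one.

Symmetry enters our proof only through the decomposition into angular momentum channels. A general $V$ is an operator-valued potential on the line that does not commute with the angular momentum, and we do not know what should replace the midpoint rule in that setting.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
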